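\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\CCn}{\operatorname{CC}^-_{\bullet}(A)}

\begin{document}

\title{A closed formula for the Cartan calculus on cyclic chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A$ be a unital associative algebra, possibly differential graded, over a commutative ring $K$ of characteristic zero (that is, $\mathbb{Q}\subset K$). Its Hochschild cochains form a differential graded Lie algebra (DGLA) $\g=C^{\bullet+1}(A)$, which acts on the negative cyclic complex $\CCn=(C_\bullet(A)[[u]],\,b+uB)$ by the Lie derivatives $L_D$. Getzler's Gauss--Manin connection \cite{G} comes from the Cartan homotopy formula for this action. To make the connection flat on chains, and not only on homology, one needs a coherent system of higher homotopies. It is provided by the following theorem, in which $u$ has degree $2$, $\epsilon$ has degree $1$, and $\epsilon^2=0$.

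\begin{thm}[Tsygan \cite{T1}]\label{thm:main}
The complex $\CCn$ is, in a natural way, an $L_\infty$ module over the DGLA $(\g[u,\epsilon],\,\delta+u\frac{\partial}{\partial\epsilon})$. The structure maps are $K[[u]]$-linear and $(u)$-adically continuous, and their restriction to $\g$ is the standard action $D\mapsto L_D$.
\end{thm}

In this paper we prove the theorem by writing all the structure maps in one formula, \eqref{eq:formula} below, and checking that a single operator has square zero.

The argument runs as follows. Let $\theta+\epsilon\varphi$ be the universal Maurer--Cartan element of $\g[u,\epsilon]$. Adding $\theta$ to the multiplication of $A$ gives a structure with curvature $-u\varphi$, and the exponential of $\varphi$ is an automorphism $g$ of this structure. Twist the Hochschild complex by $g$. The Hochschild differential $\cL$, the cyclic differential $B^g$ and the Lie derivative $\Lambda$ along $\varphi$ then satisfy
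\[
\cL^2=-u\Lambda,\qquad [\cL,B^g]=\exp(\Lambda)-1,\qquad (B^g)^2=0,
\]
and $\Lambda$ commutes with the other two. The first two defects cancel each other in the square of
\[
\cL+u\,\frac{\Lambda}{\exp(\Lambda)-1}\,B^g .
\]

The proof in \cite{T1}, which simplifies that of Daletsky and Tsygan \cite{DT} and is used again in \cite{DTT}, goes through an $A_\infty$ structure on the cyclic chains of the algebra of cochains. From it one extracts an action of an auxiliary DG algebra, and then inverts a quasi-isomorphism from that algebra to $U(\g[u,\epsilon])$. The more recent accounts \cite{T2}, \cite{T3} also work with an auxiliary algebra; \cite{T3} obtains explicit formulas for the connection and deduces its $p$-adic integrality. The theorem follows as well from the much deeper homotopy calculus structure on chains and cochains (see \cite{KS}, \cite{DTT}). The proof below needs no brace identities, no auxiliary algebra, and no resolution or transfer of structure. We do not discuss integrality, nor do we compare our higher structure maps with those of the papers just cited.

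Several ingredients are known. The description of Hochschild chains through the bar coalgebra is Quillen's \cite{Q}, and Lemma \ref{lem:Z} is a twisted version of it. Khalkhali \cite{Kh} applied Quillen's formalism to Cartan homotopy formulas. For an ordinary automorphism, the formula for $[\cL,B^g]$ is the paracyclic identity of Getzler and Jones \cite{GJ}; it is related to equivariant differential forms in \cite{BG}, and chains twisted by morphisms enter noncommutative calculus in \cite{W}, \cite{NT}. Finally, the operators $i_Y$, $S_Y$, $T(D,Y)$ of \cite{T1} have the same shape as the Taylor coefficients of our twisted operators, and the series $(\exp x-1)/x$ is implicit in the quasi-isomorphism used there. Our contribution is to recognize these operators as one twisted Hochschild complex, on which that series can simply be divided out.

\subsection{Hochschild cochains}\label{ss:cochains}

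All gradings are cohomological and all commutators are graded. Put $V=A[1]$, and let $e\in V$ be the unit of $A$; it has degree $-1$. Let $T=\bigoplus_{n\ge0}V^{\otimes n}$, with projections $\pi_n\colon T\to V^{\otimes n}$. We write elements of $T$ as words. The coproduct
\[
\Delta w=\sum w_1\otimes w_2
\]
is the sum over all ways to cut $w$ into two consecutive, possibly empty, subwords; its counit is $\pi_0$. Likewise, a sum involving $w_1,\dots,w_k$ runs over all decompositions $w=w_1\cdots w_k$. The symbol $\pm$ always denotes the Koszul sign, computed from the degrees $|\cdot|$ in $V$ and $T$.

A linear map $D\colon T\to V$ determines a coderivation of $T$,
\[
\widehat D(w)=\sum\pm\, w_1\,D(w_2)\,w_3,\qquad \pi_1\widehat D=D,\qquad \pi_0\widehat D=0 .
\]
The Gerstenhaber bracket corresponds to the commutator of coderivations. Define $m\colon T\to V$ by $m(a_1,a_2)=(-1)^{\deg_A a_1}a_1a_2$ and $m(a)=-d_Aa$, with all other components zero. Then $m$ has degree one and $\widehat m^2=0$. The unit axiom says that for all words $x,y$
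\begin{equation}\label{eq:unit}
m(x\,e\,y)=(-1)^{|x|}\bigl(\pi_0(x)\,\pi_1(y)-\pi_1(x)\,\pi_0(y)\bigr).
\end{equation}
Let $I\subset T$ be the span of the words containing the letter $e$. The DGLA $\g$ consists of the maps $D$ that vanish on $I$, with the differential $\delta=[m,\,\cdot\,]$. For such $D$ we have $\widehat D(I)\subset I$.

\subsection{Hochschild chains and the action of cochains}

On $V\otimes T$ consider the operators
\begin{align*}
L_D(v\otimes w)&=\sum\pm\, D(w_3\,v\,w_1)\otimes w_2\ \pm\ v\otimes\widehat D(w),\\
B(v\otimes w)&=\sum\pm\, e\otimes w_2\,v\,w_1,\qquad\qquad b=L_m .
\end{align*}
The operators $b$, $B$ and $L_D$, $D\in\g$, descend to $C=V\otimes(T/I)$. Up to an overall shift of degree, $C$ is the normalized chain complex $C_\bullet(A)$ and these are its standard operators. Thus $\CCn=(C[[u]],\,b+uB)$. Our signs are those for which $[b,L_D]=L_{\delta D}$; the convention of \cite{T1} differs by the factor $(-1)^{|D|}$ in $L_D$, where $|D|$ is the degree in $\g$.

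\section{The formula for the module structure}

\subsection{Definitions}\label{ss:defs}

Let $\cS=\bigoplus_{n\geq0}\cS^n$, $\cS^n=S^n_{K[u]}(\g[u,\epsilon][1])$, be the Chevalley--Eilenberg coalgebra of $\g[u,\epsilon]$ over $K[u]$, and let $d$ be its total differential. For a map $f$ defined on $\cS$ put $d^*f=-(-1)^{|f|}f\circ d$. Products and brackets of such maps are formed by convolution.

By definition, a $K[u]$-linear $L_\infty$ morphism from $\g[u,\epsilon]$ to a DGLA $(\mathfrak l,d_{\mathfrak l})$ is a $K[u]$-linear map $\rho\colon\cS\to\mathfrak l$ of degree one, zero on $\cS^0$, such that
\begin{equation}\label{eq:MC}
d^*\rho+d_{\mathfrak l}\,\rho+\tfrac12[\rho,\rho]=0 .
\end{equation}
Its components are the restrictions $\rho_n=\rho|_{\cS^n}$. The identity morphism of $\g[u,\epsilon]$ is the projection onto $\cS^1$ followed by the shift. Write it as $\theta+\epsilon\varphi$, where $\theta,\varphi\colon\cS\to\g[u]$ have degrees $1$ and $0$. For this morphism, \eqref{eq:MC} becomes
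\begin{equation}\label{eq:weil}
d^*\theta+\delta\theta+\tfrac12[\theta,\theta]=-u\varphi,\qquad
d^*\varphi+\delta\varphi+[\theta,\varphi]=0 .
\end{equation}

A \emph{family} of maps between graded $K$-modules $M$ and $M'$ is a $K[u]$-linear map $f\colon\cS\to\Hom_K(M,M')[u]$. We identify it with the operator
\[
\cS\otimes M\to\cS\otimes M',\qquad c\otimes x\mapsto\sum(-1)^{|f||c'|}\,c'\otimes f(c'')x ,
\]
where $\sum c'\otimes c''$ is the coproduct of $c$; one recovers $f$ by applying the counit. An ordinary map is a family supported on $\cS^0$. Since $\cS$ is a cocommutative DG coalgebra,
\begin{itemize}
\item the composition of families is their convolution;
\item families acting on different factors of a tensor product commute in the graded sense;
\item $[d,f]=d^*f$.
\end{itemize}
By the first two rules, families can be composed and tensored exactly as ordinary maps. We therefore omit $\cS$ from formulas written on words: for example, $w\mapsto\sum f(w_1)\otimes w_2$ stands for the family $(f\otimes1)\Delta$. A family of endomorphisms that vanishes on $\cS^0$ lowers the symmetric degree in $\cS$, so it may be substituted into any power series.

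\begin{definition}
Let $g=\exp(\widehat\varphi)$, a family of maps $T\to T$ of degree zero. Define the family $J\colon V\otimes T\to T\otimes T$ by
\[
J(v\otimes w)=\sum\pm\, w_3\,v\,g(w_1)\otimes w_2 .
\]
For any family $D\colon T\to V$, define families of operators on $V\otimes T$ by
\[
L^g_D=(D\otimes1)J+1\otimes\widehat D,\qquad
B^g(v\otimes w)=\sum\pm\, e\otimes w_2\,v\,g(w_1).
\]
Put $\Lambda=L^g_\varphi$.
\end{definition}

If $g$ is replaced by $1$, then $L^g_D$ and $B^g$ become $L_D$ and $B$.

\begin{thm}\label{thm:formula}
The families $L^g_{m+\theta}$, $\Lambda$ and $B^g$ descend to $C$. The family $\rho$ defined by
\begin{equation}\label{eq:formula}
b+uB+\rho\;=\;L^g_{m+\theta}+u\,\frac{\Lambda}{\exp(\Lambda)-1}\,B^g
\end{equation}
is an $L_\infty$ morphism from $\g[u,\epsilon]$ to $\bigl(\End_K(C)[u],\,[b+uB,\,\cdot\,]\bigr)$.
\end{thm}

Here $x/(\exp x-1)=1-\frac x2+\frac{x^2}{12}-\cdots$ is a power series with rational coefficients. The relations among the three families are derived in Section \ref{s:twisted}, and both theorems are deduced from them in Section \ref{s:proof}.

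\section{The twisted Hochschild complex}\label{s:twisted}

We will realize chains as a subspace of $T\otimes T$, on which cochains act simply by the Leibniz rule. On $\cS\otimes T^{\otimes k}$ put
\[
\nabla=d+\sum_{i=1}^k(\widehat m+\widehat\theta)_i,\qquad F=\sum_{i=1}^k\widehat\varphi_i ,
\]
where the subscript indicates the factor acted upon. Equations \eqref{eq:weil}, together with $d^2=0$ and $\widehat m^2=0$, give
\begin{equation}\label{eq:curv}
\nabla^2=-uF,\qquad[\nabla,\widehat\varphi_i]=0 .
\end{equation}
Since $\widehat m$, $\widehat\theta$, $\widehat\varphi$ are coderivations, $\nabla$ and $F$ commute with $\Delta$ and with $\pi_0$ applied to any one factor. They also commute with permutations of the factors and, by \eqref{eq:curv}, with $g$ applied to any one factor. As $\exp(F)=g^{\otimes k}$, we get in particular
\[
\Delta g=(g\otimes g)\Delta,\qquad \pi_0g=\pi_0 .
\]

Let $\sigma(x\otimes y)=\pm\, y\otimes x$ and $\tau(x\otimes y\otimes z)=\pm\, z\otimes x\otimes y$. Denote by $Z$ the space of all $z\in\cS\otimes T\otimes T$ such that
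\begin{equation}\label{eq:Z}
(\Delta\otimes1)z=(1\otimes g\otimes1+\tau)(1\otimes\Delta)z .
\end{equation}
The operators $\nabla$ and $F$ commute with every map in this equation, so they preserve $Z$.

\begin{lemma}\label{lem:Z}
The map $P=\pi_1\otimes1\colon Z\to\cS\otimes V\otimes T$ is bijective, with inverse $J$.
\end{lemma}

\begin{proof}
A cut of the word $w_3\,v\,g(w_1)$ falls either to the right or to the left of $v$. Since $\Delta g=(g\otimes g)\Delta$, the element $(\Delta\otimes1)J(v\otimes w)$ therefore equals
\[
\sum\pm\, w_4\,v\,g(w_1)\otimes g(w_2)\otimes w_3\;+\;\sum\pm\, w_3\otimes w_4\,v\,g(w_1)\otimes w_2 .
\]
These two sums are the images under $1\otimes g\otimes1$ and under $\tau$ of
\[
(1\otimes\Delta)J(v\otimes w)=\sum\pm\, w_4\,v\,g(w_1)\otimes w_2\otimes w_3 .
\]
So $J$ takes values in $Z$. Also $PJ=1$, because $\pi_1(x\,v\,y)=\pi_0(x)\,v\,\pi_0(y)$ and $\pi_0g=\pi_0$.

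It remains to show that $P$ is injective on $Z$. For $z\in Z$ put $z_n=(\pi_n\otimes1)z$. Applying $\pi_0\otimes\pi_0\otimes1$ to \eqref{eq:Z} gives $z_0=2z_0$, so $z_0=0$. For $n\ge2$, applying $\pi_1\otimes\pi_{n-1}\otimes1$ gives $z_n$ on the left, and on the right a linear function of $z_1$ plus a linear function of $z_{n-1}$. By induction, $z_1=0$ implies $z=0$.
\end{proof}

Now transport $\nabla$ and $F$ from $Z$ to $\cS\otimes V\otimes T$. Since $\pi_1\widehat D=D$, we have $P(\widehat D\otimes1+1\otimes\widehat D)J=L^g_D$ for any family $D$. Moreover $PdJ=dPJ=d$. Hence $\nabla$ and $F$ become
\[
\cL:=P\nabla J=d+L^g_{m+\theta}\qquad\text{and}\qquad PFJ=\Lambda .
\]

\begin{proposition}\label{prop:relations}
On $\cS\otimes V\otimes T$ one has
\[
\cL^2=-u\Lambda,\quad[\cL,\Lambda]=0,\quad[\Lambda,B^g]=0,\quad[\cL,B^g]=\exp(\Lambda)-1 .
\]
\end{proposition}

\begin{proof}
The first two relations follow from \eqref{eq:curv} by Lemma \ref{lem:Z}. For the other two, write $B^g=sN$, where $s(w)=e\otimes w$ and $N=(1\otimes\pi_0)J$. Since $J\cL=\nabla J$ and $J\Lambda=FJ$, we have
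\[
N\cL=\nabla N,\qquad N\Lambda=\widehat\varphi N .
\]
In every term of
\[
Js(w)=\sum(-1)^{|w_3|(1+|w_1|+|w_2|)}\,w_3\,e\,g(w_1)\otimes w_2
\]
the first factor lies in $I$, and is killed by $\theta$ and by $\varphi$. Consequently $\Lambda s=s\widehat\varphi$, and so $[\Lambda,B^g]=0$. For the same reason, and because $s$ is odd,
\[
\cL s+s\nabla=(m\otimes1)Js=P\,(g\otimes1-\sigma)\,\Delta .
\]
The second equality is \eqref{eq:unit}: its two terms come from empty $w_3$ and from empty $w_1$. Next, applying $1\otimes1\otimes\pi_0$ to \eqref{eq:Z} gives
\[
\Delta N=(1\otimes g+\sigma)J .
\]
Using $(g\otimes1)\sigma=\sigma(1\otimes g)$ and $\sigma^2=1$, we conclude that
\begin{align*}
[\cL,B^g]&=(\cL s+s\nabla)N=P\,(g\otimes1-\sigma)(1\otimes g+\sigma)\,J\\
&=P\,(g\otimes g-1)\,J=P\,(\exp(F)-1)\,J=\exp(\Lambda)-1 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:norm}
The families $L^g_\theta$, $\Lambda$, $B^g$ and $L^g_m$ descend to $C$, and $(B^g)^2=0$ on $C$.
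\end{lemma}

\begin{proof}
The values of $g-1$ are combinations of products $\widehat E_1\cdots\widehat E_n$ with $n\ge1$ and $E_i\in\g$. Such a product sends any word to a sum of nonempty words. It sends a word containing $e$ to a sum of words containing $e$ and at least one more letter. In particular $g$ preserves $I$.

Let $w$ be a word containing $e$. Then in each term of $J(v\otimes w)$ one of the two factors lies in $I$. It follows that $L^g_\theta$, $\Lambda$ and $B^g$ descend. The operator $b$ descends, and
\[
(L^g_m-b)(v\otimes w)=\sum\pm\, m\bigl(w_3\,v\,(g-1)(w_1)\bigr)\otimes w_2 .
\]
If $e$ lies in $w_2$, the term is zero in $C$. Otherwise the argument of $m$ contains $e$ and has at least three letters, so the term vanishes by \eqref{eq:unit}. Thus $L^g_m$ descends. Finally, $Ns$ takes values in $I$, so $(B^g)^2=s(Ns)N$ is zero on $C$.
\end{proof}

\section{Proof of Theorems \ref{thm:formula} and \ref{thm:main}}\label{s:proof}

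Put $t(x)=x/(\exp x-1)$. By Lemma \ref{lem:norm}, the operator
\[
\cD=\cL+u\,t(\Lambda)B^g
\]
acts on $\cS\otimes C$. By the same lemma and Proposition \ref{prop:relations},
\begin{align*}
\cD^2&=\cL^2+u\,t(\Lambda)\,[\cL,B^g]+u^2\,t(\Lambda)^2(B^g)^2\\
&=-u\Lambda+u\,t(\Lambda)\bigl(\exp(\Lambda)-1\bigr)=0 .
\end{align*}
By definition, $\cD=d+b+uB+\rho$. The family $\rho$ has degree one, and it vanishes on $\cS^0$ because $\theta$ and $\varphi$ do. The equation $\cD^2=0$ reads
\[
d^*\rho+[b+uB,\rho]+\tfrac12[\rho,\rho]=0,
\]
which is \eqref{eq:MC}. This proves Theorem \ref{thm:formula}.

\subsection{End of the proof of Theorem \ref{thm:main}}

The components $\rho_n$ are $K[u]$-multilinear and take values in $\End_K(C)[u]$, which acts on $C[[u]]$ by continuous $K[[u]]$-linear operators. So they define a $K[[u]]$-linear, $(u)$-adically continuous $L_\infty$ module structure on $\CCn$.

On the subcoalgebra $S(\g[1])[u]\subset\cS$ the map $\varphi$ vanishes. There $g=1$ and $\Lambda=0$, and \eqref{eq:formula} reduces to $\rho=L_\theta$. In other words, on arguments from $\g$ we have $\rho_1(D)=L_D$ and $\rho_n=0$ for $n>1$. This is the standard action.

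Finally, \eqref{eq:formula} involves no choices. It expresses $\rho_n$ through its arguments, $m$, the unit, and permutations of tensor factors, with universal coefficients in $\mathbb Q[u]$. The structure is therefore natural: if a unital morphism of algebras intertwines the cochains that serve as arguments, then the induced map of chains intertwines the values of $\rho_n$. \qed

\begin{remark}
The proof applies without change to a strictly unital $A_\infty$ algebra, that is, to any $m$ of degree one with $m|_{V^{\otimes 0}}=0$ that satisfies $\widehat m^2=0$ and \eqref{eq:unit}.
\end{remark}

\begin{remark}
The map $\theta$ enters \eqref{eq:formula} only through $L^g_\theta$. Hence $\rho_n$ vanishes whenever two of its arguments lie in $\g$. If $D\in\g$ is a cochain with one input, then $L^g_D=L_D$, because $PJ=1$. So $\rho_n(D,\dots)=0$ for such $D$ and all $n>1$. For derivations $D$, this is the strengthening of Theorem \ref{thm:main} proved in \cite[Section 3]{DTT}.
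\end{remark}

\subsection{The first component}

The restrictions of $L^g_m$ and $B^g$ to $\cS^1$ are
\begin{align*}
i_\varphi(v\otimes w)&=\sum\pm\, m(v,\varphi(w_1))\otimes w_2,\\
S_\varphi(v\otimes w)&=\sum\pm\, e\otimes w_2\,v\,\widehat\varphi(w_1).
\end{align*}
These are the usual operators of the Cartan homotopy formula \cite{R}, \cite{G}, \cite{T1}, written with our signs. From \eqref{eq:formula},
\[
\rho_1=L_\theta+i_\varphi+uS_\varphi-\tfrac u2\,BL_\varphi .
\]
The last term can be removed. Let $d_0$ be the part of $d$ that preserves the symmetric degree. We have $[d_0+b,L_\theta]=-uL_\varphi$ and $[L_\theta,B]=0$, so the restriction of Proposition \ref{prop:relations} to $\cS^1$ gives
\[
[d_0+b,i_\varphi]=0,\qquad[d_0+b,S_\varphi]+[B,i_\varphi]=L_\varphi .
\]
On $C$ we have $B^2=0$ and $BS_\varphi=0$. Multiplying the second identity by $B$ on the left therefore gives $Bi_\varphi B=BL_\varphi$, whence
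\[
[d_0+b+uB,\,Bi_\varphi]=-uBL_\varphi .
\]
Put $G=1-\frac12Bi_\varphi$. Then $G^{-1}\cD G$ defines an isomorphic $L_\infty$ module, again with all the properties in Theorem \ref{thm:main}, whose first component is exactly $L_\theta+i_\varphi+uS_\varphi$.

\subsection{The Gauss--Manin connection}

The same computation gives the connection directly. Let $A$ be a locally free sheaf of unital algebras on a smooth variety $X$ of characteristic zero. Let $\nabla^A$ be a connection on the $\mathcal O_X$-module $A$, not necessarily flat, with $\nabla^A1=0$. In Section \ref{s:twisted}, replace $\cS\otimes M$ by $\Omega^\bullet_X\otimes_{\mathcal O_X}M[u^{\pm1}]$, families by $\Omega_X^\bullet[u^{\pm1}]$-linear maps, and $d$ by $\nabla^A$. Take
\[
\theta=0,\qquad\varphi=-u^{-1}\bigl((\nabla^A)^2+[\nabla^A,m]\bigr).
\]
The cochain $\varphi$ has positive form degree, so all power series terminate. It vanishes on $I$, by $\nabla^A1=0$ and the derivative of \eqref{eq:unit}. The relations \eqref{eq:curv} hold by the definition of $\varphi$ and the Bianchi identity. Beyond these relations, the proof that $\cD^2=0$ used only that $d$ preserves $I$ and commutes, in the graded sense, with $\Delta$, $\pi_n$, $s$ and permutations. The connection $\nabla^A$ has these properties. Hence
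\[
\nabla^A+L^g_m+u\,\frac{\Lambda}{\exp(\Lambda)-1}\,B^g
\]
is a flat superconnection on the periodic cyclic complex of $A$ over $\mathcal O_X$. Its component of form degree zero is $b+uB$.

\end{document}
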